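\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\calD}{\mathcal D}
\newcommand{\calH}{\mathcal H}
\newcommand{\calN}{\mathcal N}
\newcommand{\calT}{\mathcal T}
\newcommand{\calW}{\mathcal W}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
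\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Localization principle and spectral type]{Localization principle and spectral type for Hankel operators with piecewise continuous symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every jump of the symbol of a Hankel operator is expected to produce its own band of absolutely continuous spectrum, with no singular continuous spectrum present. This has been known for finitely many sufficiently regular jumps. We prove a localization principle for arbitrary piecewise continuous symbols, whose jumps may be dense, and find the exact range of validity of this picture in the scale of $p$-variation. The band formula, with multiplicities, holds for all symbols of finite quadratic variation. The singular continuous spectrum is empty for all symbols of bounded variation. Neither of the exponents $p=2$ and $p=1$ can be increased. The positive results extend to matrix symbols and to general self-adjoint singular integral operators.
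\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Hankel operators with piecewise continuous symbols}

Let $L^2=L^2(\bbT;\bbC^N)$, where $\bbT$ is the unit circle and $N<\infty$. Denote by $P_+$ the orthogonal projection onto the Hardy class $H^2\subset L^2$, and put $P_-=I-P_+$, $(Wf)(\mu)=f(\bar\mu)$. A bounded $N\times N$ matrix function $\omega$, the \emph{symbol}, defines the \emph{Hankel operator}
$$
H(\omega)f=P_+(\omega Wf),\qquad f\in H^2;
$$
see \cite{Peller} for the general theory. The case of main interest is $N=1$.

We call $\omega$ \emph{piecewise continuous} if it has both one-sided limits at each point. The jumps
$$
\varkappa(a)=\omega(ae^{+i0})-\omega(ae^{-i0})
$$
may be non-zero on a dense set, but only finitely many of them exceed a given positive number in norm. By Power's theory \cite{Power}, the essential spectrum of $\abs{H(\omega)}$ is $[0,\frac12\max_a\norm{\varkappa(a)}]$. We are concerned with the nature of this spectrum.

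Let $m(E;A)$ be the multiplicity function of the absolutely continuous (a.c.) part of a self-adjoint operator $A$; it is defined for a.e.\ $E$. Let $n(E;K)$ be the number of singular values of $K$ larger than $E$. Since Howland's work \cite{How1}, the expected answer has been
\begin{equation}\label{band}
m(E;\abs{H(\omega)})=\sum_{a\in\bbT}n\bigl(E;\tfrac12\varkappa(a)\bigr)\quad\text{for a.e. }E>0,
\end{equation}
together with the absence of singular continuous spectrum. For $N=1$, formula \eqref{band} says that each jump contributes the band $[0,\frac12\abs{\varkappa(a)}]$ with multiplicity one.

\subsection{Localization principle}

Pushnitski and Yafaev \cite{PYloc} proved that disjoint parts of the singular support of a symbol contribute independently to the singular value asymptotics of a compact Hankel operator. They viewed \eqref{band} as the counterpart of this principle for the continuous spectrum. Our first theorem establishes the counterpart for all piecewise continuous symbols. The singularities need not be separated, and the singular support may be the whole circle.

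\begin{theorem}\label{thm.loc}
Let $\omega$ be piecewise continuous, let $E_*>0$ and $F=\{a:\norm{\varkappa(a)}>2E_*\}$. For $a\in F$, let $\omega_a$ be any piecewise continuous symbol which coincides with $\omega$ near $a$ and whose other jumps have norm at most $2E_*$. Then for a.e.\ $E>E_*$,
$$
m(E;\abs{H(\omega)})=\sum_{a\in F}m(E;\abs{H(\omega_a)}),
\qquad
m(E;\abs{H(\omega_a)})\le n\bigl(E;\tfrac12\varkappa(a)\bigr).
$$
\end{theorem}

\subsection{Spectral type}

For $p\ge1$, the Wiener class $V_p$ consists of the functions with
$$
\sup\sum_j\norm{\omega(\mu_{j+1})-\omega(\mu_j)}^p<\infty,
$$
the supremum being taken over finite, cyclically ordered sets of points. Thus $V_1$ is the class of functions of bounded variation. In fact a local condition will be enough. Let $\osc_n(a)$ be the sum of the oscillations of $\omega$ on the two arcs $\{ae^{\pm i\theta}:2^{-n-1}\le\theta\le2^{-n}\}$. We say that $\omega$ satisfies $(O_p)$ at $a$ if $\sum_{n\ge0}\osc_n(a)^p<\infty$. Functions of class $V_p$ are piecewise continuous and satisfy $(O_p)$ everywhere. Zero and the singular values of the matrices $\frac12\varkappa(a)$ are called \emph{thresholds}.

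\begin{theorem}\label{thm.main}
Let $\omega$ be piecewise continuous.
\begin{enumerate}[\rm(i)]
\item If $\omega\in V_2$, or more generally if $(O_2)$ holds at each jump, then \eqref{band} is true.
\item If $\omega\in V_1$, or more generally if $(O_1)$ holds at each jump, then in addition $\abs{H(\omega)}$ has no singular continuous spectrum. Its eigenvalues can accumulate only at thresholds, and those different from the thresholds have finite multiplicity.
\end{enumerate}
\end{theorem}

Both exponents are optimal, already for a single jump.

\begin{theorem}\label{thm.sharp}
There are scalar symbols $\omega_1,\omega_2\in C^\infty(\bbT\setminus\{1\})$, each with the jump $\varkappa(1)=2i$, such that $H(\omega_1)$, $H(\omega_2)$ are self-adjoint and
\begin{enumerate}[\rm(i)]
\item $\omega_2\in V_p$ for all $p>2$, and $H(\omega_2)$ has no a.c.\ spectrum;
\item $\omega_1\in V_p$ for all $p>1$, and $\abs{H(\omega_1)}$ has singular continuous spectrum inside its a.c.\ band $[0,1]$.
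\end{enumerate}
\end{theorem}

\subsection{Discussion}

Theorem~\ref{thm.main} imposes no modulus of continuity. Continuous symbols of bounded variation include those with the singularities $\sign\theta\,\abs{\log\abs\theta}^{-\alpha}$, $\alpha>0$, studied in \cite{PYloc}, for which the singular values decay like $n^{-\alpha}$. Hence our operators need not differ from the explicitly solvable ones by an element of any Schatten class.

The proof has three steps. Near a jump we use the variable $t\approx-\log\abs{\mu-a}$. The eigenvalue equation is non-local, but its slowly growing solutions form a finite dimensional space. Shifts in $t$ act on such spaces by matrices which depend on distant values of the symbol exponentially weakly. Next, these transfer matrices define a reflection coefficient $r_a(z)$, a contractive analytic function. Condition $(O_2)$ makes $\log\det(I-r_a^*r_a)$ locally integrable on the real axis, and $(O_1)$ makes $r_a$ uniformly small. Finally, at a given energy the rest of the circle, with all its small jumps, enters only through a finite scattering matrix which is analytic in $z$. This leads to the formula $m=\sum_a\rank(I-r_a^*r_a)$.

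We do not construct wave operators, and we do not study eigenvalues at the thresholds.

\subsection{Related work}

Howland \cite{How1} found the a.c.\ spectrum for piecewise smooth symbols by the trace class method. In \cite{How2} he used Mourre's method to exclude singular continuous spectrum for a class of integral operators with regular kernels. The strongest earlier results known to us are those of Pushnitski and Yafaev \cite{PY1,PY2}, which also contain a scattering theory. They require finitely many jumps and the bound $\omega(ae^{\pm i\theta})-\omega(ae^{\pm i0})=O(\abs{\log\theta}^{-\beta})$ with $\beta>1$, and with $\beta>2$ for the singular spectrum. In this scale, parts (i) and (ii) of Theorem~\ref{thm.main} need only $\beta>1/2$ and $\beta>1$. Infinitely many jumps are allowed in \cite{Fedele}, which deals with a different question, the eigenvalue density of truncated matrices.

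Our statements have well-known analogues for one-dimensional Schr\"odinger and Jacobi operators. Potentials of bounded variation were treated by Weidmann \cite{Weid}, square summable ones by Deift and Killip \cite{DK}, and those of square summable variation by Denisov \cite{Den} and by Kaluzhny and Shamis \cite{KS}. From \cite{Den,KS} we take the strategy of Lemma~\ref{lem.r}: diagonalize the transfer matrices, estimate at complex energies, and use semicontinuity of the logarithmic integral. Destruction of the a.c.\ spectrum by sparse bumps is due to Pearson \cite{Pearson}, and embedded singular continuous spectrum was constructed in \cite{Rem,Kis}. Our examples also use ideas from \cite{Car,Simon,SS}. The reduction in Section~\ref{sec.3} is akin to the centre manifold construction for non-local equations in \cite{FS}. The symbol calculus of Section~\ref{sec.2} is that of Gohberg and Krupnik \cite{GK}.

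\subsection{The structure of the paper}

In Section~\ref{sec.2} we state Theorem~\ref{thm.gen} on singular integral operators and deduce Theorems~\ref{thm.loc} and \ref{thm.main} from it. Transfer matrices are constructed in Section~\ref{sec.3}, and Theorem~\ref{thm.gen} is proved in Section~\ref{sec.4}. Section~\ref{sec.5} contains applications to self-adjoint Hankel operators and to Hankel matrices. Theorem~\ref{thm.sharp} is proved in Section~\ref{sec.6}.

\subsection{Some notation}

Inner products are linear in the first argument. We write $\wh g(\xi)=\int g(t)e^{-i\xi t}dt$ and $(\tau_sg)(t)=g(t+s)$, and $\chi$ is the indicator of $\{t>0\}$. The spectral measure of a vector $f$ is $\varrho_f$, and $\varrho_f'$ is the density of its a.c.\ part. Positive constants $c,C$ may change from line to line.

\section{Singular integral operators}\label{sec.2}

\subsection{Preliminaries}

Let $\varphi$ be a finite collection of bounded $N\times N$ matrix functions on $\bbT$. In Sections~\ref{sec.2}--\ref{sec.4}, $A(\varphi)$ is a fixed, formally self-adjoint, non-commutative polynomial in $P_+$, these functions and their adjoints. The basic example is
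\begin{equation}\label{A}
A(\varphi)=P_+\varphi P_-+P_-\varphi^*P_+,\qquad \varphi(\mu)=\mu\,\omega(\mu).
\end{equation}
The unitary involution $\calW=\bar\mu W$ interchanges $P_+$ and $P_-$, and $H(\omega)=P_+\varphi\calW$ on $H^2$. So the parts of \eqref{A} and of $\abs{H(\omega)}$ in $(0,\infty)$ are unitarily equivalent.

A space with the norm $\norm{\rho f}_{L^2}$ is called \emph{admissible} if $\rho(\mu)=\prod_j\abs{\mu-a_j}^{\beta_j}$, with finitely many distinct $a_j$ and $\abs{\beta_j}<1/2$. Its dual corresponds to $1/\rho$. Since $\rho^2$ is a Muckenhoupt weight, $P_+$ and $A(\varphi)$ are bounded in admissible spaces. They are symmetric with respect to this duality.

\begin{lemma}\label{lem.comm}
Let $\eta\in C^\infty(\bbT)$ be real and $\eta\varphi=\eta b$. Then $A(\varphi)\eta-\eta A(b)$ is a finite sum of products, each containing the factor $[P_+,\eta]$. It is compact from any admissible space to any other.
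\end{lemma}

\begin{proof}
Move $\eta$ from right to left through each monomial. The operator $[P_+,\eta]$ has a bounded kernel. As $\rho^{\pm1}\in L^2$ for admissible weights, it is Hilbert--Schmidt between any two admissible spaces.
\end{proof}

\subsection{The symbol at a point}

Fix $a\in\bbT$ and write $\mu=a\frac{1+ix}{1-ix}$. The map $f\mapsto g(x)=\pi^{-1/2}(1-ix)^{-1}f(\mu)$ is unitary and takes $H^2$ to the Hardy class of the upper half-plane. Follow it by
$$
g\mapsto e^{-t/2}\bigl(g(e^{-t}),g(-e^{-t})\bigr),\qquad t\in\bbR.
$$
In this way we identify functions on $\bbT$ with $\bbC^{2N}$-valued functions of $t$. The points $\pm a$ correspond to $t=\pm\infty$, and multiplication operators remain multiplication operators. The function $(x+i0)^{-1/2-i\xi}$ goes to $e^{i\xi t}(1,-ie^{\pi\xi})$. So $P_\pm$ become the Fourier multipliers whose symbols are the orthogonal projections onto $e_\pm(\xi)\otimes\bbC^N$, where
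\begin{equation}\label{e}
e_+(\xi)=\frac{(e^{-\pi\xi/2},-ie^{\pi\xi/2})}{\sqrt{2\cosh\pi\xi}},\qquad
e_-(\xi)=\frac{(e^{\pi\xi/2},ie^{-\pi\xi/2})}{\sqrt{2\cosh\pi\xi}}.
\end{equation}
These projections are analytic for $\abs{\Im\xi}<1/2$ and have limits as $\Re\xi\to\pm\infty$.

Let $\varphi^a$ be equal to $\varphi(ae^{\pm i0})$ for $\pm x>0$. Then $A(\varphi^a)$ is a Fourier multiplier; denote its symbol by $\bA_a(\xi)$. By Rellich's theorem, the eigenvalues $\lambda_{a,j}(\xi)$ and an orthonormal basis of eigenvectors of $\bA_a(\xi)$ can be chosen analytic in $\xi\in\bbR$.

Let $\Sigma$ be the closure of the union of the spectra of all matrices $\bA_a(\pm\infty)$. The spectrum of $\bA_a(\xi)$ is close to $\Sigma$ if $\abs\xi$ is large or the jump at $a$ is small. Hence the values in a compact subset of $\bbR\setminus\Sigma$ are taken only for finitely many $a$, for bounded $\xi$, and by non-constant branches $\lambda_{a,j}$. Let $\Theta\subset\bbR\setminus\Sigma$ consist of the critical values of the branches and of the values at which two non-identical branches with the same $a$ meet. This set is discrete in $\bbR\setminus\Sigma$. For $E\notin\Sigma\cup\Theta$ put
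$$
d_a^\pm(E)=\#\{(j,\xi):\lambda_{a,j}(\xi)=E,\ \pm\lambda_{a,j}'(\xi)>0\}.
$$
These numbers are locally constant in $E$ and vanish for all but finitely many $a$.

\begin{theorem}\label{thm.gen}
Let $\varphi$ be piecewise continuous, $E_0\in\bbR\setminus(\Sigma\cup\Theta)$, $d_a^\pm=d_a^\pm(E_0)$ and $F=\{a:d_a^++d_a^->0\}$. The following holds on some open interval containing $E_0$.
\begin{enumerate}[\rm(i)]
\item We have $m(E;A(\varphi))=\sum_{a\in F}m_a(E)$ a.e. Here $0\le m_a\le d_a^+$, and $m_a$ is constructed from the restriction of $\varphi$ to any sufficiently small arc around $a$.
\item If $\varphi$ satisfies $(O_2)$ at $a\in F$, then $m_a=d_a^+$ a.e.
\item If $\varphi$ satisfies $(O_1)$ at all $a\in F$, then the spectrum of $A(\varphi)$ is purely a.c., except possibly for an eigenvalue of finite multiplicity at $E_0$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorems~\ref{thm.loc} and \ref{thm.main}}

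Multiplication by $\sign x$ is the matrix $\sigma_3=\diag(1,-1)$, and \eqref{e} gives
\begin{equation}\label{me}
\jap{\sigma_3e_-(\xi'),e_+(\xi)}=\frac{\cosh(\pi(\xi-\xi')/2)}{\sqrt{\cosh\pi\xi\,\cosh\pi\xi'}}.
\end{equation}
So for the operator \eqref{A}, in the basis $e_\pm(\xi)$,
\begin{equation}\label{symb}
\bA_a(\xi)=\frac1{2\cosh\pi\xi}\begin{pmatrix}0&a\varkappa(a)\\ \bar a\varkappa(a)^*&0\end{pmatrix}.
\end{equation}
Thus $\Sigma=\{0\}$, the positive points of $\Theta$ are the non-zero thresholds, and $d_a^\pm(E)=n(E;\frac12\varkappa(a))$ for $E>0$. Multiplication by $\mu$ preserves $(O_p)$, and a countable set carries no continuous measure. Therefore Theorem~\ref{thm.main} follows from Theorem~\ref{thm.gen}. To obtain Theorem~\ref{thm.loc}, apply Theorem~\ref{thm.gen}(i) to $\omega$ and to each $\omega_a$, using the same arcs. \qed

\section{Transfer matrices at a jump}\label{sec.3}

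\subsection{Plane waves}

Fix $E_0$ and $a\in F$ as in Theorem~\ref{thm.gen}. In this section we drop the index $a$ and write $b_0=\varphi^a$. For $\abs\beta<1/2$, let $Y_\beta$ and $X_\beta$ be the admissible spaces with the norms $\norm{e^{\beta t}f}$ and $\norm{e^{\beta\abs t}f}$. Choose $\gamma\in(0,1/2)$, the same for all points of $F$, such that $\bA(\xi)-E_0$ is invertible for $0<\abs{\Im\xi}\le\gamma$. Then $A(b)-z$ is invertible in $Y_{\pm\gamma}$ and $Y_{\pm\gamma/2}$ for $(b,z)=(b_0,E_0)$. This remains true when
$$
\norm{b-b_0}_\infty\le\eps,\qquad z\in\calD,
$$
where $\eps$ is small and $\calD$ is a small closed disc centred at $E_0$. We shall decrease both several times. Put
$$
\calN(b,z)=\{\psi\in X_{-\gamma}:(A(b)-z)\psi=0\}.
$$
Since $P_+$ commutes with shifts in $t$, we have $\tau_s\calN(b,z)=\calN(\tau_sb,z)$.

Each pair counted by $d^\pm$ gives a branch $\lambda$ and an analytic root $k_j(z)$ of $\lambda(k)=z$. It gives also a plane wave $\psi_j(z)=e^{ik_j(z)t}c_j(z)\in\calN(b_0,z)$, analytic in $z$. For real $z$ we take $c_j$ to be the Rellich eigenvector divided by $\abs{\lambda'(k_j)}^{1/2}$. The $d^+$ waves with $\lambda'>0$ are called \emph{outgoing} and are listed first; the others are \emph{incoming}.

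These waves form a basis of $\calN(b_0,E_0)$. Indeed, for $\psi$ in this space,
$$
g=(A(b_0)-E_0)\chi\psi=-(A(b_0)-E_0)(1-\chi)\psi\in Y_{-\gamma}\cap Y_\gamma .
$$
So $\psi$ is the difference of the inverse Fourier integrals of $(\bA(\xi)-E_0)^{-1}\wh g(\xi)$ over the lines $\Im\xi=\mp\gamma$. It equals a sum of residues at the real poles, which are simple.

Let $\eta\in C^\infty(\bbT)$ be real, equal to $1$ near $a$ and to $0$ near $-a$. By Lemma~\ref{lem.comm}, the \emph{current}
$$
[\psi,\psi']=i\jap{[A(b),\eta]\psi,\psi'}
$$
is a bounded Hermitian form on $X_{-\gamma}$. Let $\psi\in\calN(b,z)$ and $\psi'\in\calN(b,\bar z)$. Then $\jap{[A(b),g]\psi,\psi'}=0$ for every bounded $g$ compactly supported in $t$. So for such pairs the current does not depend on $\eta$, and it may be computed with $\eta=\chi$. It does not change when $b,\psi,\psi'$ are shifted together.

The Fourier transform of $i[A(b_0),\chi]e^{ikt}c$ is $(\xi-k)^{-1}(\bA(\xi)-\bA(k))c$. Hence for real $z$ the current $[\psi_i,\psi_j]$ vanishes if $k_i\ne k_j$, and equals $\jap{\bA'(k_i)c_i,c_j}=\lambda'(k_i)\jap{c_i,c_j}$ otherwise. Its matrix is therefore
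$$
J=\diag(I_{d^+},-I_{d^-}).
$$

\subsection{The reduction}

Set $\abs g_*=\sup_te^{-\gamma\abs t/2}\norm{g(t)}$. Multiplication by $g$ has norm at most $\abs g_*$ from $X_{-\gamma/2}$ to $X_{-\gamma}$ and from $X_\gamma$ to $X_{\gamma/2}$. A function of $(b,z)$ is called \emph{tame} if it is bounded, analytic in $z$ near $\calD$, and uniformly Lipschitz in $b$ with respect to $\abs{\,\cdot\,}_*$. Tameness is preserved by products, by analytic matrix functions and by bounded shifts of $b$.

\begin{lemma}\label{lem.red}
There are $\Delta>0$ and isomorphisms $\Phi(b,z):\bbC^{d^+}\oplus\bbC^{d^-}\to\calN(b,z)$ with the following properties. Put
$$
M_s(b,z)=\Phi(\tau_sb,z)^{-1}\tau_s\Phi(b,z),\quad 0\le s\le\Delta,\qquad M=M_\Delta .
$$
\begin{enumerate}[\rm(i)]
\item $\Phi$, with values in $X_{-\gamma}$, and $M_s$ are tame, uniformly in $s$. Moreover,
$c\abs u\le\norm{\Phi u}_{X_{-\gamma}}\le\norm{\Phi u}_{X_{-\gamma/2}}\le C\abs u$.
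The columns of $\Phi(b_0,z)$ are the plane waves, so $M_s(b_0,z)=\diag(e^{ik_j(z)s})$.
\item For real $z$ we have $[\Phi u,\Phi u']=\jap{Ju,u'}$ and $M_s^*JM_s=J$.
\item The off-diagonal blocks of $M$ satisfy $\norm{M^{+-}}+\norm{M^{-+}}\le C\abs{\tau_\Delta b-b}_*$.
\item $M^*JM\le J-c\,(\Im z)I$ for $\Im z\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: coordinates.} Choose bounded maps $\Lambda(z):X_{-\gamma}\to\bbC^{d^++d^-}$, analytic in $z$, which send the plane waves to the standard basis. For $\beta=\gamma,\gamma/2$, the operator $A(b_0)-E_0$ is surjective in $X_{-\beta}=Y_\beta+Y_{-\beta}$. So
$$
\mathcal L(b,z)\psi=\bigl((A(b)-z)\psi,\Lambda(z)\psi\bigr)
$$
is an isomorphism of $X_{-\beta}$ onto $X_{-\beta}\oplus\bbC^{d^++d^-}$ at $(b_0,E_0)$, and hence nearby. Put $\Phi_1u=\mathcal L^{-1}(0,u)$; this is the same for both values of $\beta$. We have
$$
(\Phi_1(b)-\Phi_1(b'))u=\mathcal L(b)^{-1}\bigl((A(b')-A(b))\Phi_1(b')u,\,0\bigr).
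$$
The norm of $A(b')-A(b):X_{-\gamma/2}\to X_{-\gamma}$ is at most $C\abs{b-b'}_*$. Thus $\Phi_1$ is tame. Its inverse is the restriction of $\Lambda(z)$, so $\Phi_1$ satisfies (i).

\emph{Step 2: normalization of the current.} Define the matrix $\Omega(b,z)$ by
$$
\jap{\Omega u,u'}=[\Phi_1(b,z)u,\Phi_1(b,\bar z)u'].
$$
The operator $[A(b)-A(b'),\eta]$ is a sum of products containing both $[P_+,\eta]$ and a component of $b-b'$ or its adjoint. In whichever order they occur, its norm from $X_{-\gamma/2}$ to $X_{\gamma/2}$ is at most $C\abs{b-b'}_*$. So $\Omega$ is tame. It is Hermitian for real $z$, and $\Omega(b_0,z)=J$. Let $K=(J\Omega)^{1/2}$ be the square root close to $I$. For real $z$ we have $K^*=JKJ$, whence $K^*JK=\Omega$. By the shift invariance of the current, $\Phi_2=\Phi_1K^{-1}$ satisfies (i) and (ii).

\emph{Step 3: block diagonalization.} Since $E_0\notin\Theta$, no outgoing $k_j(E_0)$ equals an incoming one. For a small fixed $\Delta$, the corresponding two groups of numbers $e^{ik_j\Delta}$ are disjoint. Let $T=\Phi_2(\tau_\Delta b)^{-1}\tau_\Delta\Phi_2(b)$, and let $\Pi$ be its Riesz projection for the eigenvalues near the outgoing group. It is tame and equals $\Pi_0=\diag(I,0)$ at $b_0$. For real $z$, the matrix $T$ is $J$-unitary, and the contour can be taken symmetric in the unit circle. So $\Pi$ is $J$-self-adjoint. The standard intertwining matrix \cite[Section I.4.6]{Kato}
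$$
V=\bigl(\Pi_0\Pi+(I-\Pi_0)(I-\Pi)\bigr)\bigl(I-(\Pi-\Pi_0)^2\bigr)^{-1/2}
$$
is then tame, $J$-unitary for real $z$, equal to $I$ at $b_0$, and $V\Pi=\Pi_0V$. Put $\Phi=\Phi_2V^{-1}$. Properties (i) and (ii) persist, and
$$
M=\bigl(V(\tau_\Delta b)V(b)^{-1}\bigr)\bigl(V(b)TV(b)^{-1}\bigr).
$$
The first factor is $I+O(\abs{\tau_\Delta b-b}_*)$ and the second is block diagonal. This is (iii).

\emph{Step 4.} At $(b_0,E_0)$, the derivative of $M^*JM$ with respect to $\Im z$ is the negative definite matrix $-2\Delta\diag(\abs{k_j'(E_0)})$. By the Cauchy estimates it stays uniformly negative after $\eps$ and $\calD$ are decreased. Together with (ii) this gives (iv).
\end{proof}

The \emph{amplitude} $u(s)=(u^+(s),u^-(s))$ of $\psi\in\calN(b,z)$ is defined by $\tau_s\psi=\Phi(\tau_sb,z)u(s)$. The vectors $u_n=u(n\Delta)$ satisfy
\begin{equation}\label{rec}
u_{n+1}=M_{(n)}u_n,\qquad M_{(n)}=M(\tau_{n\Delta}b,z).
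\end{equation}
As $\abs{u(s)}\le C\norm{\tau_s\psi}_{X_{-\gamma}}$, we have
\begin{equation}\label{l2}
\chi\psi\in L^2\quad\Longrightarrow\quad\sum_{n\ge0}\abs{u_n}^2<\infty .
\end{equation}

\subsection{The reflection coefficient}

Let $\calD_+=\calD\cap\{\Im z>0\}$, $[E_-,E_+]=\calD\cap\bbR$ and $\delta_n=\abs{\tau_{(n+1)\Delta}b-\tau_{n\Delta}b}_*$.

\begin{lemma}\label{lem.r}
\begin{enumerate}[\rm(i)]
\item There are analytic contractions $r_n(z):\bbC^{d^+}\to\bbC^{d^-}$, $z\in\calD_+$, such that for each $n\ge0$ the solutions of \eqref{rec} tending to zero are exactly those with $u_n^-=r_nu_n^+$.
\item If $\sum_{n\ge0}\delta_n^2<\infty$, then $\norm{r_0(E+i0)}<1$ for a.e.\ $E\in[E_-,E_+]$.
\item $\norm{r_n(z)}\le C\sum_{j\ge n}\delta_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in\overline{\calD_+}$ and consider the solutions with $u_l^-=0$. By Lemma~\ref{lem.red}(iv),
\begin{equation}\label{flux}
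\abs{u_n^+}^2-\abs{u_n^-}^2\ge\abs{u_l^+}^2+c\Im z\sum_{n\le j<l}\abs{u_j}^2,\qquad n\le l .
\end{equation}
So these solutions are described by $u_n^-=r_n^{(l)}u_n^+$, where $r_n^{(l)}$ is a contraction, analytic near $\overline{\calD_+}$. Let $\Im z>0$. By \eqref{flux}, the graph of any limit point of $r_n^{(l)}$, $l\to\infty$, gives a $d^+$-dimensional space of square summable solutions. On the other hand, every solution tending to zero has $\abs{u_n^-}\le\abs{u_n^+}$, so all such solutions form a space of dimension at most $d^+$. Hence $r_n^{(l)}$ converges, and (i) follows.

Omitting the indices $(l)$ and $(n)$, we get from \eqref{rec}
$$
r_n=(M^{--})^{-1}\bigl(r_{n+1}M^{++}+r_{n+1}M^{+-}r_n-M^{-+}\bigr).
$$
Parts (iii) and (iv) of Lemma~\ref{lem.red} give $\norm{(M^{--})^{-1}}\le1$ and $\norm{M^{++}}\le1-c\Im z+C\delta_n$. Thus $\norm{r_n}\le(1-c\Im z)\norm{r_{n+1}}+C\delta_n$, and so
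\begin{equation}\label{rb}
\norm{r_n^{(l)}(z)}\le C\sum_{j\ge n}(1-c\Im z)^{j-n}\delta_j .
\end{equation}
This proves (iii).

To prove (ii), put
$$
g_l(z)=\sum_{0\le n<l}\Tr\log\bigl(I+(M_{(n)}^{++})^{-1}M_{(n)}^{+-}r_n^{(l)}\bigr).
$$
For small $\eps$ the matrices under the logarithm are close to $I$, so $g_l$ is analytic near $\overline{\calD_+}$. By \eqref{rb} and Young's inequality,
$$
\abs{g_l(z)}\le C\sum_n\delta_n\norm{r_n^{(l)}}\le\frac C{\Im z}\sum_{n\ge0}\delta_n^2 .
$$
We have $u_l^+=Qu_0^+$, where $Q$ is the ordered product of the matrices $M_{(n)}^{++}+M_{(n)}^{+-}r_n^{(l)}$. For real $z$, conservation of the current gives $I-r_0^{(l)*}r_0^{(l)}=Q^*Q$ and $\abs{\det M^{++}_{(n)}}\ge1$. Therefore
$$
\log\det\bigl(I-r_0^{(l)*}r_0^{(l)}\bigr)\ge2\Re g_l\quad\text{on }[E_-,E_+].
$$
The polynomial $q(z)=(E_+-z)(z-E_-)$ has modulus $(E_+-E_-)\Im z$ on the upper semicircle. Moving the integral of $qg_l$ to this semicircle, we obtain
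\begin{equation}\label{ent}
\int_{E_-}^{E_+}q(E)\log\det\bigl(I-r_0^{(l)*}r_0^{(l)}\bigr)dE\ge-C\sum_{n\ge0}\delta_n^2 .
\end{equation}
The bounded analytic functions $r_0^{(l)}$ converge pointwise, so their boundary values converge to those of $r_0$ weakly in $L^2(E_-,E_+)$. The left side of \eqref{ent} is a concave functional on the convex set of contraction-valued functions. By Fatou's lemma it is upper semicontinuous in norm, and hence weakly. So \eqref{ent} holds for $r_0$, which implies (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm.gen}}\label{sec.4}

\subsection{Local models}

Write $A=A(\varphi)$. Let $\calH_\pm$ be the admissible spaces with the weights $\prod_{a\in F}\abs{\mu-a}^{\mp\gamma}$, so that $\calH_+\subset L^2\subset\calH_-$. For each $a\in\bbT$, take a small open arc $O_a$ centred at $a$ whose closure does not meet $F\setminus\{a\}$. Let $b^a=\varphi$ on $O_a$ and $b^a=\varphi^a$ elsewhere. Then $\norm{b^a-\varphi^a}_\infty\to0$ as $O_a$ shrinks. So Section~\ref{sec.3} applies to $b^a$ for $a\in F$, and we take these arcs disjoint.

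\begin{lemma}\label{lem.fred}
For $z$ near $E_0$, the operator $A-z$ is Fredholm in $\calH_+$ and in $\calH_-$. If in addition $z\ne E_0$, it is injective in $\calH_+$.
\end{lemma}

\begin{proof}
If $O_a$ is small, then $A(b^a)-E_0$ has an inverse $G_a$ in $Y_\gamma$ for $a\in F$, and in $L^2$ for $a\notin F$. Take a finite smooth partition of unity $\sum\zeta_a^2=1$ subordinate to the arcs. By Lemma~\ref{lem.comm}, $\sum\zeta_aG_a\zeta_a$ is a two-sided inverse of $A-E_0$ in $\calH_+$ modulo compact operators. The space $\calH_-$ is handled by duality. The dimension of the kernel of $A-z$ in $\calH_+$ is constant in a punctured neighbourhood of $E_0$ \cite[Theorem IV.5.31]{Kato}. It is zero for non-real $z$, since $\calH_+\subset L^2$.
\end{proof}

For $a\in F$, fix a real $\eta_a\in C_0^\infty(O_a)$ equal to $1$ near $a$.

\begin{lemma}\label{lem.dec}
The functions $\psi\in\calH_-$ with $f=(A-z)\psi\in\calH_+$ are exactly those of the form
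\begin{equation}\label{dec}
\psi=\psi_0+\sum_{a\in F}\eta_a\psi_a,\qquad\psi_0\in\calH_+,\quad\psi_a\in\calN(b^a,z),
\end{equation}
and this representation is unique. Let $u^\pm=(u_a^\pm(0))_{a\in F}$ collect the amplitudes of the $\psi_a$. For real $z$,
\begin{equation}\label{green}
2\Im\jap{\psi,f}=\abs{u^+}^2-\abs{u^-}^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.comm}, \eqref{dec} implies $f\in\calH_+$. Conversely, if $f\in\calH_+$, the same lemma shows that $f_a=(A(b^a)-z)\eta_a\psi\in Y_\gamma$. Let $G_a(z)$ be the inverse of $A(b^a)-z$ in $Y_\gamma$. Then $\psi_a=\eta_a\psi-G_a(z)f_a\in\calN(b^a,z)$, and
$$
\psi_0=\Bigl(1-\sum\eta_a^2\Bigr)\psi+\sum\eta_aG_a(z)f_a\in\calH_+ .
$$
If $\eta_a\psi_a\in\calH_+$, then $\psi_a\in Y_\gamma$ and so $\psi_a=0$. This gives uniqueness.

For real $z$, consider the form $\jap{\psi,(A-z)\psi'}-\jap{(A-z)\psi,\psi'}$. It vanishes when $\psi,\psi'$ lie in mutually dual admissible spaces. So after substituting \eqref{dec} only the terms with $\psi=\psi'=\eta_a\psi_a$ remain. In these, $A$ may be replaced by $A(b^a)$, because $\eta_a(A-A(b^a))\eta_a$ is symmetric and bounded from $X_{-\gamma}$ to $X_\gamma$. Now $(A(b^a)-z)\eta_a\psi_a=[A(b^a),\eta_a]\psi_a$. Hence such a term equals $-\jap{[A(b^a),\eta_a^2]\psi_a,\psi_a}=i[\psi_a,\psi_a]$. It remains to use Lemma~\ref{lem.red}(ii).
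\end{proof}

\subsection{The scattering matrix of the rest of the circle}

From now on $d^\pm=\sum_{a\in F}d_a^\pm$. By Lemma~\ref{lem.dec}, the formula $\calT(z)(\psi_0,u^+,u^-)=(A-z)\psi$ defines an analytic family of bounded operators
$$
\calT(z):\calH_+\oplus\bbC^{d^+}\oplus\bbC^{d^-}\to\calH_+ .
$$

\begin{lemma}\label{lem.S}
Let $E_1$ be a real point near $E_0$ such that $A-E_1$ is injective in $\calH_+$. Then $d^+=d^-$, and for $z$ near $E_1$ the restriction of $\calT(z)$ to $\{u^-=0\}$ is invertible. Consequently, $\psi$ is a bounded linear function of $(f,u^-)$, analytic in $z$, and
\begin{equation}\label{S}
u^+=B(z)f+S(z)u^- .
\end{equation}
Here $B(z):\calH_+\to\bbC^{d^+}$ is onto, its kernel is $(A-z)\calH_+$, and $S(z)$ is unitary for real $z$.
\end{lemma}

\begin{proof}
Let $d$ be the codimension of $(A-E_1)\calH_+$ in $\calH_+$. By duality, $A-E_1$ is surjective in $\calH_-$ and has a $d$-dimensional kernel there. By Lemma~\ref{lem.dec}, the same is true for $\calT(E_1)$. Computing its index in two ways, we get $d=d^++d^--d$. On its kernel $\abs{u^+}=\abs{u^-}$ by \eqref{green}, and $u^\pm=0$ forces $\psi=0$. So $d\le\min(d^+,d^-)$, whence $d^\pm=d$. The restriction to $\{u^-=0\}$ is injective and has index zero, so it is invertible. The other assertions follow from this and \eqref{green}.
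\end{proof}

\subsection{Putting things together}

Let $r_a$ be the function $r_0$ of Lemma~\ref{lem.r} for $b^a$, and let $r=\bigoplus_{a\in F}r_a$. By Lemma~\ref{lem.fred}, Lemma~\ref{lem.S} applies to every real $E_1\ne E_0$ near $E_0$. Let $z$ be near $E_1$ with $\Im z>0$, let $f\in\calH_+$, and put $\psi=(A-z)^{-1}f\in L^2$. By \eqref{l2} and Lemma~\ref{lem.r}(i), $u^-=ru^+$. So \eqref{S} becomes
\begin{equation}\label{res}
(I-Sr)u^+=Bf .
\end{equation}
Since $B$ is onto, $I-Sr$ is invertible. The bounded analytic function $\det(I-Sr)$ therefore has non-zero boundary values a.e. Thus for a.e.\ $E$ and all $f\in\calH_+$, the function $\psi$ has a limit of the form \eqref{dec} as $z\to E+i0$. Applying \eqref{green} to it, we find
\begin{equation}\label{dens}
2\pi\varrho_f'(E)=\jap{(I-r^*r)u^+,u^+},\qquad u^+=(I-Sr)^{-1}Bf .
\end{equation}
The multiplicity $m(E;A)$ is the rank of the quadratic form $f\mapsto\varrho_f'(E)$ on the span of a countable dense set. We take this set dense in $\calH_+$. The map $f\mapsto u^+$ is onto, so
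$$
m(E;A)=\sum_{a\in F}m_a(E),\qquad m_a(E)=\rank\bigl(I-r_a(E+i0)^*r_a(E+i0)\bigr).
$$
This is part (i).

Let $o_j$ be the oscillation of $b^a$ on $j\Delta\le t\le(j+1)\Delta$. Then $\delta_n\le C\sum_je^{-c\abs{n-j}}o_j$. So under condition $(O_p)$ at $a$, the sum $\sum\delta_n^p$ is finite and tends to zero as $O_a$ shrinks. Part (ii) now follows from Lemma~\ref{lem.r}(ii).

In part (iii), Lemma~\ref{lem.r}(iii) allows us to choose the arcs so that $\norm r\le1/2$. By \eqref{res}, $\jap{(A-z)^{-1}f,f}$ is then bounded near $E_1$ for every $f\in\calH_+$. Hence the spectrum is purely a.c.\ near every $E_1$ to which Lemma~\ref{lem.S} applies. Finally, the kernel of $A-E_0$ in $\calH_-$ is finite dimensional by Lemma~\ref{lem.fred}. \qed

\section{Applications of localization principle}\label{sec.5}

\subsection{Self-adjoint Hankel operators}

If $\omega(\bar\mu)^*=\omega(\mu)$, then $H(\omega)$ and the matrices $\varkappa(\pm1)/2i$ are self-adjoint. The conclusions of Theorem~\ref{thm.main}(ii) pass at once to $H(\omega)$, with the thresholds taken with both signs. It remains to distribute the a.c.\ spectrum between the half-axes. Let $n_\pm(E;K)$ be the number of eigenvalues of $\pm K$ larger than $E$.

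\begin{theorem}\label{thm.sa}
Let $\omega$ be as in Theorem~$\ref{thm.main}${\rm(i)}, with $\omega(\bar\mu)^*=\omega(\mu)$. Then for a.e.\ $E>0$,
$$
m(\pm E;H(\omega))=n_\pm\bigl(E;\tfrac1{2i}\varkappa(1)\bigr)+n_\pm\bigl(E;\tfrac1{2i}\varkappa(-1)\bigr)+\sum_{\Im a>0}n\bigl(E;\tfrac12\varkappa(a)\bigr).
$$
\end{theorem}

\begin{proof}
It suffices to treat the upper sign. The operator \eqref{A} commutes with $\calW$. Its restriction to the \emph{even} subspace $\{\calW f=f\}$ is unitarily equivalent to $H(\omega)$. For a.e.\ $E$ we have $\norm r<1$, so the null space of the form \eqref{dens} is $(A-E)\calH_+$. Hence $m(E;H(\omega))$ is the dimension of the even part of $\calH_+/(A-E)\calH_+$.

This dimension is minus the index of the injective operator $A-E$ on the even part of $\calH_+$. So it is stable under small uniform perturbations of $\varphi$ which keep the symmetry. We may thus assume that $\varphi=\varphi^a$ near each $a\in F$. Choose $\eta_{\bar a}(\bar\mu)=\eta_a(\mu)$. By Lemma~\ref{lem.S}, the map $(\psi_a)\mapsto(A-E)\sum\eta_a\psi_a$ identifies the span of the outgoing plane waves with the quotient, and it commutes with $\calW$.

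The operator $\calW$ interchanges the outgoing waves at $a$ and $\bar a$, which gives the last sum. At $a=\pm1$ it acts as $g(x)\mapsto ag(-x)$. By \eqref{e}, the even vectors are $(e_+-iae_-)\otimes c$, $c\in\bbC^N$. On them the symbol \eqref{symb} acts as $c\mapsto(2i\cosh\pi\xi)^{-1}\varkappa(a)c$. This gives the first two terms.
\end{proof}

\subsection{Hankel matrices}

Let $\Gamma(h)=\{h(j+k)\}_{j,k\ge0}$ act in $\ell^2(\bbZ_+)$. It is unitarily equivalent to $H(\omega)$ if $h(j)$, $j\ge0$, are the Fourier coefficients of $\omega$.

\begin{corollary}
Let $\nu$ be any finite complex measure on $\bbT$ and
$$
h(j)=\frac1{j+1}\int_\bbT\zeta^{-j}d\nu(\zeta).
$$
Then $\abs{\Gamma(h)}$ has no singular continuous spectrum. Its a.c.\ spectrum consists of one simple band $[0,\pi\abs{\nu(\{a\})}]$ for each atom $a$ of $\nu$.
\end{corollary}

\begin{proof}
The Hilbert matrix has the symbol $\sigma(e^{i\theta})=ie^{-i\theta}(\pi-\theta)$, $0<\theta<2\pi$. So $\Gamma(h)$ has the symbol $\int\sigma(\mu/\zeta)d\nu(\zeta)\in V_1$, with the jumps $2\pi i\nu(\{a\})$.
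\end{proof}

A convex sequence tending to zero consists of Fourier coefficients of an integrable function. So the corollary covers the long-range sequences
$$
h(j)=\frac1{j+1}\sum_{l=1}^\infty\bigl(b_l+c_l(\log(j+2))^{-\alpha}\bigr)\zeta_l^{-j},\qquad\sum_l(\abs{b_l}+\abs{c_l})<\infty,
$$
for all $\alpha>0$ and arbitrary $\zeta_l\in\bbT$. By the conformal map recalled in \cite[Section 2]{PYloc}, Theorems~\ref{thm.loc}--\ref{thm.sharp} also apply to integral Hankel operators in $L^2(\bbR_+)$.

\section{Proof of Theorem~\ref{thm.sharp}}\label{sec.6}

\subsection{The model symbols}

We take $N=1$, the operator \eqref{A}, and the coordinates $x,t$ at $a=1$. Fix a real $\varphi_0\in C^\infty(\bbT\setminus\{1\})$, odd in $x$ and equal to $\sign x$ for $\abs x\le1$. For a real smooth $v(t)$ which vanishes for $t\le0$ and tends to zero at infinity, put
$$
\varphi_v=\varphi_0+v(t)\sign x,\qquad\omega_v=i\bar\mu\varphi_v,\qquad A_v=A(\varphi_v).
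$$
Then $H(\omega_v)$ is self-adjoint and $\varkappa(1)=2i$. The parts of $\abs{H(\omega_v)}$ and $A_v$ in $(0,\infty)$ are unitarily equivalent. Moreover,
\begin{equation}\label{Vp}
\sum_n\max_{[n,n+1]}(\abs v+\abs{v'})^p<\infty\quad\Longrightarrow\quad\omega_v\in V_p .
\end{equation}
To see this, estimate the increments within one cell $[n,n+1]$ by $v'$, and the other increments by the values of $v$.

There is no a.c.\ spectrum above $1$. For $0<E<1$ we may take $\gamma=1/4$. We have $d^\pm=1$ and $\lambda(\xi)=1/\cosh\pi\xi$. The outgoing and incoming waves are
$$
\psi_\pm=(2\lambda'(k))^{-1/2}e^{\pm ikt}\bigl(e_+(\pm k)+e_-(\pm k)\bigr),\qquad\lambda(k)=E,\quad k=k(E)<0 .
$$

Fix a compactly supported $v_0$, and $E_0\in(0,1)$ which is not an eigenvalue of $A_{v_0}$. For $\norm{v-v_0}_\infty\le\eps$ we use the local model $b=(1+v-v_0)\sign x$. This is legitimate, since the derivation of \eqref{dens} used only that $b$ is close to $b_0$ and agrees with the symbol near the jump. Lemma~\ref{lem.S} applies to $(v_0,E_0)$, both with $\gamma$ and with $\gamma/2$ in the definition of $\calH_\pm$. By continuity its conclusions hold uniformly for $\norm{v-v_0}_\infty\le\eps$ and $z\in\calD$, if these are small. Let $\mathcal I$ be an interval centred at $E_0$ whose length is one tenth of the radius of $\calD$. Constants below are uniform in $v$ and in $E\in\mathcal I$, and they do not grow when $\eps$ is decreased.

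The function $S=S_v$ satisfies
\begin{equation}\label{Stame}
\abs{S_v-S_{\wt v}}\le C\abs{v-\wt v}_* .
\end{equation}
Indeed, $\calT_v(\psi_0,u)=(A_v-z)\psi_0+(A_v\eta-\eta A(b))\Phi(b,z)u$. As in Steps 1 and 2 of Lemma~\ref{lem.red}, the norm of $\calT_v-\calT_{\wt v}$ from the spaces with exponent $\gamma$ to those with exponent $\gamma/2$ is at most $C\abs{v-\wt v}_*$. Let $y_v=(\psi_0,S_v,1)$ span the kernel of $\calT_v$. Then $\calT_v(y_v-y_{\wt v})=(\calT_{\wt v}-\calT_v)y_{\wt v}$. Inverting $\calT_v$ on $\{u^-=0\}$, with exponent $\gamma/2$, we get \eqref{Stame}.

Let $u(s)$ be the amplitude with $u(0)=(S_v,1)$. For real $E$ we have $\abs{u^+}=\abs{u^-}$. For any amplitude put $\wt u(s)=(e^{-iks}u^+(s),e^{iks}u^-(s))$. By Lemma~\ref{lem.red}(i),
\begin{equation}\label{slow}
\abs{\wt u(s')-\wt u(s)}\le C\abs{\tau_s(b-b_0)}_*\abs{u(s)},\qquad\abs{s'-s}\le\Delta .
\end{equation}
So for compactly supported $v$ the limit $R_v(E)=\lim_{s\to\infty}\abs{u^+(s)}$ exists and is positive. For such $v$ the spectrum in $\mathcal I$ is purely a.c., by the last paragraph of Section~\ref{sec.4}. We have the following analogue of Carmona's formula \cite{Car}:
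\begin{equation}\label{car}
2\pi\varrho_f'(E)=\abs{Bf}^2R_v(E)^{-2},\qquad f\in\calH_+ .
\end{equation}
To check it, let $y_n$ solve \eqref{rec} with $y_0=(1,r)$. By Lemma~\ref{lem.r}(iii), $y_n^-/y_n^+\to0$, and so $\abs{y_n^+}^2\to1-\abs r^2$. Conservation of $\jap{Ju_n,y_n}$ gives $\abs{1-Sr}=R_v(1-\abs r^2)^{1/2}$. Now use \eqref{dens}.

\subsection{Adding a bump}

A \emph{bump} is a real function $w\in C_0^\infty(0,\ell)$, $\ell\ge1$, of \emph{size} $\theta=\ell\norm w_\infty\le\eps$. Consider the model $(1+w)\sign x$. By \eqref{slow}, $\wt u(+\infty)=T_w\wt u(-\infty)$, where $T_w=I+O(\theta)$ is $J$-unitary. Let $\beta_w(E)$ be the common modulus of its off-diagonal entries.

\begin{lemma}\label{lem.born}
We have $\beta_w(E)=\abs{\wh w(2k)}/\lambda'(k)+O(\theta^2)$.
\end{lemma}

\begin{proof}
Let $\psi$ be the solution with $\wt u(-\infty)=(1,0)$. By \eqref{slow} and Lemma~\ref{lem.red}(i), $\norm{\tau_s(\psi-\psi_+)}_{X_{-\gamma}}\le C\theta$ for all $s$. Put $U=A(w\sign x)$, and let $g$ be the indicator of $\{\abs t<s\}$. Pairing the equation for $\psi$ with $g\psi_-$, we get
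$$
\jap{U\psi,g\psi_-}=-\jap{\psi,[A(b_0),g]\psi_-}.
$$
Up to a unimodular factor, the right side is the difference of the currents for $b_0$ at $\pm s$. As $s\to\infty$, its modulus tends to $\abs{\wt u^-(+\infty)-\wt u^-(-\infty)}=\beta_w$. Thus $\beta_w=\abs{\jap{U\psi,\psi_-}}$. For any $\phi\in X_{-\gamma}$,
$$
\jap{U\phi,\psi_-}=\sum_\pm\int w(t)\jap{\sigma_3P_\pm\phi,P_\mp\psi_-}_{\bbC^2}\,dt=O\bigl(\theta\sup_s\norm{\tau_s\phi}_{X_{-\gamma}}\bigr).
$$
So $\psi$ may be replaced by $\psi_+$ with an error $O(\theta^2)$. Finally, \eqref{me} equals $1$ for $\xi'=-\xi$, whence $\jap{U\psi_+,\psi_-}=\wh w(-2k)/\lambda'(k)$.
\end{proof}

\begin{lemma}\label{lem.av}
Let $\eps$ be small. Let $v$ and $v_0$ be supported in $[0,L]$, let $w$ be a bump, and put $v_s=v+w(\cdot-s)$. Then for $D\ge C$ and $E\in\mathcal I$,
$$
\frac1D\int_{L+D}^{L+2D}\frac{ds}{R_{v_s}(E)}\le\Bigl(1-\frac{\beta_w(E)^2}5+\frac CD\Bigr)\frac1{R_v(E)},
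$$
with $C$ independent of $L$ and $\ell$.
\end{lemma}

\begin{proof}
Let $t_*$ be a multiple of $\Delta$ nearest to $(L+s)/2$. Let $u$ and $u_*$ be the amplitudes defining $R_v$ and $R_{v_s}$. All one-step matrices and their inverses have norm at most $1+C\eps$. At a point $t\le t_*$, the matrices for $v_s$ and $v$ differ by $O(e^{-\gamma(s-t)/2})$. By \eqref{Stame}, the initial vectors differ by $O(e^{-\gamma s/2})$. Telescoping gives
$$
\abs{u_*(t_*)-u(t_*)}\le C\abs{u(t_*)}\sum_{0\le n\Delta\le t_*}e^{-\gamma(s-n\Delta)/2}e^{C\eps(t_*-n\Delta)}\le Ce^{-cD}\abs{u(t_*)} .
$$
At a point $t\ge t_*$, the matrices for $v_s$ differ by $O(e^{-\gamma(t-L)/2})$ from those for the shifted bump alone. Conjugation by the propagator of the latter from $t_*$ to $t$ costs a factor $e^{C\eps(t-t_*)}$. So the total relative error is again $O(e^{-cD})$.

By \eqref{slow}, with the same relative error $\wt u(t_*)=\wt u(+\infty)$, and the evolution of the shifted bump may be started at $-\infty$. The shift by $s$ conjugates $T_w$ by $\diag(e^{iks},e^{-iks})$. Hence
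$$
R_{v_s}=R_v\,\bigl|(1+\beta_w^2)^{1/2}+\beta_we^{i\vartheta-2iks}\bigr|\,(1+O(e^{-cD})),
$$
where $\vartheta$ does not depend on $s$. The mean over a period of the reciprocal of the middle factor is $1-\beta_w^2/4+O(\beta_w^4)$. Since $\abs k\ge c$, its mean over an interval of length $D$ differs from this by $O(1/D)$.
\end{proof}

Below, adding bumps \emph{with spacing $D$} means the following. Each new bump is placed at a random point uniformly distributed in $[L+D,L+2D]$, where $[0,L]$ is the interval occupied so far. Lemma~\ref{lem.av} can then be iterated to bound the expectation of $1/R$.

\subsection{Proof of part (i)}

Let $\mathcal V$ be the Fr\'echet space of real smooth $v$ vanishing for $t\le0$ such that $\sum_n\max_{[n,n+1]}\abs{v^{(j)}}^p<\infty$ for all $j\ge0$ and $p>2$. Compactly supported functions are dense in it. For $f\in\calH_+$, let $\varrho_f$ refer to $A_v$ and put
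$$
\mathcal E_f(v)=2\int_0^1\sqrt{\varrho_f'}\,dE=\inf_g\Bigl(\int g\,d\varrho_f+\int_0^1\frac{dE}g\Bigr),
$$
where $g$ runs over positive continuous functions. The second expression shows that the sets $\{\mathcal E_f<\delta\}$ are open. We claim that they are dense.

Let $v_0$ be compactly supported, and fix $w_0\in C_0^\infty(0,1)$ with $\int w_0=1$. The eigenvalues of $A_{v_0}$ and the zeros of $\wh w_0(2k(E))$ are discrete in $(0,1)$. So finitely many intervals $\mathcal I$ as above, on which $\abs{\wh w_0(2k)}\ge c$, cover $(0,1)$ up to a set of arbitrarily small measure. By the Cauchy--Schwarz inequality, we can make the contribution of this set to $\mathcal E_f(v)$ less than $\delta/2$ for all $v$.

Add $[\theta^{-2}\log(1/\theta)]$ copies of $\theta w_0$ to $v_0$, with spacing $\theta^{-3}$. As $\theta\to0$, the result tends to $v_0$ in $\mathcal V$, uniformly in the positions. By Lemmas~\ref{lem.born} and \ref{lem.av}, the expectation of $1/R_v(E)$ is $O(\theta^c)$ on each $\mathcal I$. By \eqref{car}, for small $\theta$ some choice of positions gives $\mathcal E_f(v)<\delta$. This proves the claim.

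Let $f$ run over a countable subset of $\calH_+$ dense in $L^2$. By Baire's theorem, there is $v\in\mathcal V$ with $\mathcal E_f(v)=0$ for all these $f$. In view of \eqref{Vp}, we can take $\omega_2=\omega_v$. \qed

\subsection{Two estimates}

For part (ii) we take $v_0=0$ and one interval $\mathcal I$. Fix $f\in\calH_+$ with $\norm f_{L^2}=1$ and $B(E_0)f\ne0$, and let $\varrho^v$ be its spectral measure for $A_v$. After decreasing $\eps$ and $\calD$, we see from \eqref{car} that for compactly supported $v$,
\begin{equation}\label{two}
cR_v^{-2}dE\le d\varrho^v\le CR_v^{-2}dE\quad\text{on }\mathcal I,\qquad\text{and so}\quad\int_{\mathcal I}R_v^{-2}dE\le C.
\end{equation}

\begin{lemma}\label{lem.aux}
\begin{enumerate}[\rm(i)]
\item Let $v$ be supported in $[0,L]$, $L\ge1$, and let $0<\sigma\le c$. Then $\{E\in\mathcal I:R_v\le\sigma\}$ has measure at most $C\sigma^2$ and at most $CL$ components.
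\item Let $v=\wt v$ for $t\le D$, and let $1/D\le\delta\le1$. If $Z'$ is the closed $\delta$-neighbourhood of a closed set $Z$, then $\varrho^{\wt v}(Z')\ge\varrho^v(Z)-C/(\delta D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The bound on the measure follows from \eqref{two}. We may assume that $\abs{\Im k}<\gamma/8$ on $\calD$. For $t\ge L$, the one-step matrices differ from those for $b_0$ by $O(e^{-\gamma(t-L)/2})$. Hence $y(z)=\lim_{s\to\infty}e^{-ik(z)s}u^+(s)$ exists, is analytic in $\calD$, and is bounded by $e^{CL}$. Thus $R_v^2-\sigma^2$ has the analytic extension $y(z)\overline{y(\bar z)}-\sigma^2$. By \eqref{two}, it is at least $c$ at some point of $\mathcal I$. By Jensen's formula it has at most $CL$ zeros in $\mathcal I$.

(ii) The operators $A_v$ are uniformly bounded in $\calH_+$ and in $L^2$, and $A_v-A_{\wt v}:\calH_+\to L^2$ has norm $O(e^{-\gamma D})$. So the $n$-th moments of $\varrho^v$ and $\varrho^{\wt v}$ differ by at most $C^ne^{-\gamma D}$. Take a function between the indicators of $Z$ and $Z'$ with Lipschitz constant $1/\delta$. By Jackson's theorem, on a fixed interval containing the spectra it is within $C/(\delta n)$ of a polynomial of degree $n\ge1/\delta$. The coefficients of this polynomial are at most $C^n$. Take $n=[cD]$ with a small $c$. If this is less than $1/\delta$, the assertion is trivial.
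\end{proof}

\subsection{Proof of part (ii)}

Let $L_1$ be large, and put $L_{j+1}=e^{2L_j}$, $\delta_j=L_j^{-j}$. We construct functions $v_j$ supported in $[0,L_j]$ and closed sets $Z_j$ covered by at most $L_j^2$ intervals of length $\delta_j$. The closed $\delta_j$-neighbourhood $Z_j'$ of $Z_j$ will contain $Z_{j+1}$, so all these sets lie in $\mathcal I$. Start with $v_1=0$ and the interval $Z_1$ of length $\delta_1$ centred at $E_0$. Then $\varrho^{v_1}(Z_1)\ge c_0/L_1$, with $c_0>0$ independent of $L_1$.

\emph{The inductive step.} For the centre $E'$ of each interval covering $Z_j$, consider the bump
$$
w(t)=\theta\ell^{-1}w_0(t/\ell)\cos(2k(E')t),\qquad\ell=c_1/\delta_j .
$$
Here $w_0$ is as in part (i), and $\theta$, $c_1$ are small constants independent of $j$ and $L_1$. With $k'=k(E')$,
$$
\wh w(2k)=\tfrac\theta2\bigl(\wh w_0(2\ell(k-k'))+\wh w_0(2\ell(k+k'))\bigr).
$$
Its modulus is at least $\theta/4$ for $\abs{E-E'}\le2\delta_j$. By Lemma~\ref{lem.born}, we can fix $\theta$ so that $\beta_w(E)\ge c$ for these $E$.

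Add $L_j^2$ copies of each of these bumps to $v_j$, with spacing $e^{L_j}$, starting from $L=L_j$. There are at most $L_j^4$ bumps, so the result is supported in $[0,L_{j+1}]$. For every $E\in Z_j'$, at least $L_j^2$ of them have $\beta_w(E)\ge c$. By Lemma~\ref{lem.av} and \eqref{two}, some choice of positions gives a function $v_{j+1}$ with
$$
\int_{Z_j'}R_{v_{j+1}}^{-1}dE\le\sigma_j^2,\qquad\sigma_j=e^{-cL_j^2}.
$$
Put $Z_{j+1}=\{E\in Z_j':R_{v_{j+1}}\le\sigma_j\}$. Since $C\sigma_j^2\le\delta_{j+1}$, Lemma~\ref{lem.aux}(i) provides the required cover of $Z_{j+1}$. By \eqref{two},
$$
\varrho^{v_{j+1}}(Z_j'\setminus Z_{j+1})\le C\sigma_j^{-1}\int_{Z_j'}R_{v_{j+1}}^{-1}dE\le C\sigma_j .
$$
Together with Lemma~\ref{lem.aux}(ii), this yields
\begin{equation}\label{mass}
\varrho^{v_{j+1}}(Z_{j+1})\ge\varrho^{v_j}(Z_j)-CL_j^je^{-L_j}-C\sigma_j .
\end{equation}

\emph{The limit.} Let $v=\lim v_j$. The bumps of step $j$ contribute $O(L_j^{4-j(p-1)})$ to the sum in \eqref{Vp}. So $\omega_1=\omega_v\in V_p$ for all $p>1$. By Theorem~\ref{thm.main}(i), the a.c.\ spectrum of $\abs{H(\omega_1)}$ is $[0,1]$.

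For large $L_1$, the sum of all losses in \eqref{mass} is less than $c_0/(4L_1)$. Applying Lemma~\ref{lem.aux}(ii) to $v_j$ and $v$, we get $\varrho^v(Z_j')\ge c_0/(2L_1)$ for all $j$. But the Lebesgue measure of $Z_j'$ is at most $3L_j^{2-j}$, which tends to zero. So $\varrho^v$ has a non-zero singular part in $\mathcal I$.

It remains to show that $A_v$ has no eigenvalues in $\mathcal I$. By Lemma~\ref{lem.S} and \eqref{l2}, an eigenfunction would have a non-zero amplitude with $\sum\abs{u_n}^2<\infty$. However, $v$ vanishes on $[L_j,L_j+e^{L_j}]$. By \eqref{slow}, on this interval
$$
\abs{u(s)}^2\ge e^{-C\eps L_j}\abs{u(0)}^2\ge e^{-L_j}\abs{u(0)}^2,
$$
provided $\eps$ is small. Each such interval contributes at least $c\abs{u(0)}^2$ to the sum, which therefore diverges. Hence the singular part of $\varrho^v$ in $\mathcal I$ is continuous. \qed

\end{document}
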